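\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\III}{I}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Factorization of Derivatives through Bounded Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derivative of an $H^p$ function is known to be a finite sum of products $Fg'$ with $F\in H^p$ and $g\in H^\infty$, and to be a single such product if $g$ may lie in $BMOA$. We show that a single product with $g$ bounded is in general impossible. We also find the optimal size condition under which it is possible, namely membership in the Lorentz space $L^{p,r}$ with $1/r=1/p+1/2$. The results hold for all $0<p<\infty$ and for derivatives of every order.
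\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$ denote by $H^p$ the Hardy space of the unit disc $\DD$, with
\[
\|f\|_p^p=\sup_{0<\rho<1}\int_\TT|f(\rho\zeta)|^p\,dm(\zeta),
\]
where $m$ is normalized Lebesgue measure on the circle $\TT$. As usual, $H^\infty$ is the algebra of bounded analytic functions. If $F\in H^p$ and $g\in BMOA$, then the primitive of $Fg'$ belongs to $H^p$ \cite{AS,AC}. This paper is about the reverse problem of writing a given derivative as such a product.

In their work on similarity to a contraction, Aleksandrov and Peller \cite{AP} proved that for $f\in H^p$, $1\le p<\infty$, one has
\[
f'=F_1g_1'+\dots+F_4g_4',\qquad F_j\in H^p,\quad g_j\in H^\infty .
\]
Cohn \cite{Cohn} obtained a single product at the price of enlarging $H^\infty$ to $BMOA$. Cohn and Verbitsky \cite{CV} extended this to higher derivatives: for $0<p<\infty$ and $n\ge1$, every $f\in H^p$ satisfies
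\begin{equation}\label{Cohn}
f^{(n)}=FG^{(n)},\qquad F\in H^p,\quad G\in BMOA.
\end{equation}
A short proof of \eqref{Cohn} is in \cite{Chal}, and versions for the Nevanlinna and Smirnov classes were found by Dyakonov \cite{Dy}.

These theorems leave the question of whether one can have a single product and a bounded function at the same time, that is, whether
\begin{equation}\label{strong}
f^{(n)}=Fg^{(n)}\qquad\text{for some } F\in H^p,\quad g\in H^\infty .
\end{equation}
To our knowledge this has remained open, even for $n=1$. In that case the zeros of $f'$ present no obstruction, since by \eqref{Cohn} and a theorem of Kraus \cite{Kraus} every critical set of an $H^p$ function is the critical set of a bounded function. Nevertheless the answer is negative.

\begin{theorem}\label{generic}
Let $0<p<\infty$ and $n\ge1$. The functions $f\in H^p$ which admit a factorization \eqref{strong} form a set of the first category in $H^p$.
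\end{theorem}

Our main result determines how small $f$ has to be for \eqref{strong} to be guaranteed. Let $f^*$ be the nonincreasing rearrangement of the boundary function $|f|$, and put
\[
\|f\|_{p,r}=\Big(\int_0^1\big(t^{1/p}f^*(t)\big)^r\,\frac{dt}{t}\Big)^{1/r}.
\]

\begin{theorem}\label{main}
Let $0<p<\infty$, $n\ge1$ and $\frac1r=\frac1p+\frac12$.
\begin{enumerate}
\item[(i)] If $f\in H^p$ and $\|f\|_{p,r}<\infty$, then \eqref{strong} holds with $F$ outer and
\[
\|F\|_p\,\|g\|_\infty\le C(p,n)\,\|f\|_{p,r}.
\]
\item[(ii)] Let $\varphi:(0,1]\to(0,\infty)$ be a nonincreasing function in $L^p(0,1)$ with
\[
\int_0^1\big(t^{1/p}\varphi(t)\big)^r\,\frac{dt}{t}=\infty .
\]
Then there is $f\in H^p$ with $f^*\le\varphi$ for which \eqref{strong} fails.
\end{enumerate}
\end{theorem}

For example, when $p=2$ the critical space is $L^{2,1}$. In the logarithmic scale the theorem takes the following form.

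\begin{cor}\label{log}
Let $\alpha\ge0$. Every $f\in H^p$ with $\int_\TT|f|^p\log^\alpha(e+|f|)\,dm<\infty$ satisfies \eqref{strong} if and only if $\alpha>p/2$.
\end{cor}

Indeed, the condition on $f$ implies $\int_0^1f^*(t)^p\log^\alpha(e/t)\,dt<\infty$. For $\alpha>p/2$, H\"older's inequality with exponents $p/r$ and $2/r$ then gives $\|f\|_{p,r}<\infty$. For $\alpha\le p/2$ apply part (ii) to
\begin{equation}\label{example}
\varphi(t)=t^{-1/p}\big(\log(A/t)\,\log\log(A/t)\big)^{-1/r}
\end{equation}
with $A$ large.

Theorem \ref{main} is optimal among conditions on the size of $f$, but it does not describe the individual functions which satisfy \eqref{strong}. For instance, if $f\in H^p$ has positive real part, then $f'=-if^{1-i}(f^i)'$ is a factorization, however large $f$ is.

By Theorem \ref{generic} a representation of the Aleksandrov--Peller type needs at least two terms. Two are enough.

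\begin{theorem}\label{two}
Let $0<p<\infty$ and $n\ge1$. For every $f\in H^p$ there are $F_1,F_2\in H^p$ and $g_1,g_2\in H^\infty$ with $f^{(n)}=F_1g_1^{(n)}+F_2g_2^{(n)}$.
\end{theorem}

For $n=1$ this last statement already follows by combining \eqref{Cohn} with \cite[Theorem 3.4]{AP}.

The exponent $r$ arises as follows. Suppose that $|F|\approx|f|/c_j$ on the $j$-th level set of $f$. Then $g$ moves by about $c_j$ while $f$ passes through that level, and we shall see that $g$ can be kept bounded essentially when $\sum c_j^2<\infty$. Minimizing $\|F\|_p$ under this constraint leads to $1/r=1/p+1/2$.

Several devices in the proofs have earlier sources. The counterexample is a lacunary construction of the kind used for Hardy martingales \cite{Mul}. In the positive part, random signs followed by a correction play the same role as in the coefficient theorems of de Leeuw, Kahane and Katznelson \cite{LKK} and Kislyakov \cite{Kis}. We use Brownian stopping times in the manner of Varopoulos \cite{Var}, and an iteration of Rubio de Francia type \cite{RdF}. For $n\ge2$ we rely on the technique of Chalmoukis \cite{Chal} of taking a small power of a Herglotz integral, so that the lower order terms of an iterated integration operator become harmless.

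Section \ref{Prel} contains the auxiliary results, of which the most important is Lemma \ref{correction}. The three theorems are proved in Section \ref{Proofs}.

\medskip
\paragraph*{Notation} We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $p$, $n$ and the exponents involved, and $A\eqsim B$ if also $B\lesssim A$. The Poisson kernel is $P_z$. The Poisson and Herglotz integrals of $u\in L^1(\TT)$ are $P[u]$ and $\cH[u]$. The Hardy--Littlewood maximal operator is $M$, area measure is $dA$, and $\cG_z(w)=\log|(1-\bar zw)/(z-w)|$.

\section{Preliminary Results}\label{Prel}

For $z\in\DD$ and $\phi\in H^s$ set
\[
\|\phi\|_{s,z}=P[|\phi|^s](z)^{1/s},\qquad \osc_s(\phi,z)=\|\phi-\phi(z)\|_{s,z}.
\]
On $BMOA$ we use the seminorm $\|G\|_*=\sup_z\osc_2(G,z)$. We first list some classical facts, for which we refer to \cite{Gar}. The John--Nirenberg and Cauchy--Schwarz inequalities give, for $2\le s<\infty$,
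\begin{equation}\label{JN}
\osc_s(G,z)\lesssim\|G\|_*,\qquad \osc_s(G,z)^s\lesssim\|G\|_*^{s-1}\osc_2(G,z).
\end{equation}
For analytic $u$ we have the Littlewood--Paley relations
\begin{equation}\label{LP}
\osc_2(u,z)^2\eqsim\int_\DD|u'|^2\cG_z\,dA\eqsim\int_\DD|u'(w)|^2\frac{(1-|z|)(1-|w|)}{|1-\bar zw|^2}\,dA(w).
\end{equation}
If $\Rl U\ge0$ in $\DD$ and $0<t<1$, the Kolmogorov--Smirnov inequality states that
\begin{equation}\label{Kol}
\|U-i\Img U(z)\|_{t,z}\lesssim\Rl U(z).
\end{equation}
For $k\ge1$ and $G\in BMOA$ one has $|G^{(k)}(w)|\lesssim\|G\|_*(1-|w|)^{-k}$, and
\begin{equation}\label{Carleson}
\int_\DD|h\,G^{(k)}|^2(1-|w|)^{2k-1}\,dA\lesssim\|G\|_*^2\|h\|_2^2,\qquad h\in H^2 .
\end{equation}
Conversely, if $G$ vanishes to order $k$ at the origin, then $\|G\|_*^2$ is comparable to the best constant in this embedding (see \cite{Jev} for $k\ge2$). From \eqref{LP} and \eqref{Carleson} we get
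\begin{equation}\label{localCarleson}
\int_\DD|h\,G'|^2\cG_z\,dA\lesssim\|G\|_*^2\|h\|_{2,z}^2 .
\end{equation}

From now on $n\ge1$ is fixed. We put $\III\phi(z)=\int_0^z\phi$ and
\[
T_G\phi=\III^n\big(\phi\,G^{(n)}\big).
\]
Note that $T_{T_G\phi}\psi=T_G(\phi\psi)$. Suppose that $j_1,\dots,j_k\ge1$ have sum $n$. Using \eqref{Carleson} for one factor and the pointwise bound for the others, we obtain
\begin{equation}\label{product}
\big\|\III^n\big(\phi\,u_1^{(j_1)}\cdots u_k^{(j_k)}\big)\big\|_*\lesssim\|\phi\|_\infty\|u_1\|_*\cdots\|u_k\|_* ;
\end{equation}
compare \cite[Lemma 2.1]{Dy} and \cite[Proposition 3.1]{Chal}.

For $n\ge2$ the derivative of $T_G\phi$ is not pointwise controlled by $\phi$. The next lemma is a substitute for such control.

\begin{lem}\label{smallpower}
Let $G\in BMOA$ and $\phi\in H^\infty$. Let $U$ be analytic with $\Rl U\ge0$, and put $\sigma=(1+U)^{-1/8}$. If $\Gamma$ is a primitive of $(T_G(\sigma\phi))'/\sigma$, then
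\[
\osc_2(\Gamma,z)\lesssim\|G\|_*\|\phi\|_{8,z},\qquad z\in\DD .
\]
In particular, taking $U=0$,
\begin{equation}\label{local}
\osc_2(T_G\phi,z)\lesssim\|G\|_*\|\phi\|_{8,z}\le\|G\|_*\|\phi\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Write $u=T_G(\sigma\phi)$, $K(w)=(1-|z|)^{1/2}|1-\bar zw|^{-3/2}$ and $W=K|\sigma|^{-2}$. Since $K(w)\ge(1-|z|)|1-\bar zw|^{-2}$, \eqref{LP} gives
\[
\osc_2(\Gamma,z)^2\lesssim\int_\TT\int_0^1|u'(\rho\zeta)|^2W(\rho\zeta)(1-\rho)\,d\rho\,dm(\zeta).
\]
For $0\le t\le\rho<1$ the triangle inequality and the Schwarz--Pick lemma yield
\[
|1-\bar zt\zeta|\le\frac{1-t}{1-\rho}\,|1-\bar z\rho\zeta|,\qquad
|1+U(\rho\zeta)|\le2\,\frac{1-t}{1-\rho}\,|1+U(t\zeta)| .
\]
Hence $\omega(\rho)=(1-\rho)^{7/4}W(\rho\zeta)$ satisfies $\omega(\rho)\le2\omega(t)$. For $1\le j<n$ we have $u^{(j)}(0)=0$, and therefore
\[
|u^{(j)}(\rho\zeta)|\,\omega(\rho)^{1/2}\le\sqrt2\int_0^\rho|u^{(j+1)}(t\zeta)|\,\omega(t)^{1/2}\,dt .
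\]
We apply Hardy's inequality
\[
\int_0^1\Big(\int_0^\rho|v|\Big)^2(1-\rho)^\alpha\,d\rho\lesssim\int_0^1|v|^2(1-\rho)^{\alpha+2}\,d\rho,\qquad\alpha>-1,
\]
with $\alpha=2j-1-\frac74$, for $j=1,\dots,n-1$ in turn. As $|u^{(n)}|^2W=|\phi G^{(n)}|^2K$, this leads to
\[
\osc_2(\Gamma,z)^2\lesssim\int_\TT\int_0^1\big(|\phi\,G^{(n)}|^2K\big)(\rho\zeta)\,(1-\rho)^{2n-1}\,d\rho\,dm\lesssim\|G\|_*^2\int_\TT|\phi|^2K\,dm .
\]
The last step is \eqref{Carleson}, because $K$ is the squared modulus of a bounded analytic function. Replacing $dA$ by $d\rho\,dm$ is harmless, since $|G^{(n)}|\lesssim\|G\|_*$ near the origin. Finally, by H\"older's inequality the last integral is at most $\|\phi\|_{8,z}^2\big(\int K^{4/3}P_z^{-1/3}dm\big)^{3/4}$, and
\[
\int_\TT K^{4/3}P_z^{-1/3}\,dm\eqsim\int_\TT\frac{(1-|z|)^{1/3}}{|1-\bar z\zeta|^{4/3}}\,dm(\zeta)\lesssim1.\qedhere
\]
\end{proof}

We now construct a multiplier $\sigma$ which makes $T_G\sigma$ bounded. It is almost constant near every point where $T_G\sigma$ is small and oscillates little.

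\begin{lem}\label{correction}
Let $N\ge1$ be an integer, $s=256N$ and $\|G\|_*\le1$. There is an analytic function $\sigma$ with $|\sigma|\le1$ and $\Rl\sigma>0$ such that $X=T_G\sigma$ satisfies
\[
\|X\|_\infty\le1,\qquad|1-\sigma(0)|\lesssim\osc_s(X,0)^N,
\]
and
\[
\osc_8(\sigma,z)\lesssim\osc_s(X,z)^N\qquad\text{whenever }|X(z)|<\tfrac14 .
\]
\end{lem}

\begin{proof}
Let $\beta(t)=(t-\frac12)_+^3(1-t)^{-16}$ for $0\le t<1$. Then $\beta''$ is nondecreasing and $\beta''\lesssim(1+\beta)^{9/8}$. For $k\ge3$ let $\beta_k$ agree with $\beta$ on $[0,1-\frac1k]$, and with the second order Taylor polynomial of $\beta$ at $1-\frac1k$ on $[1-\frac1k,\infty)$. The function $\Phi_k(w)=\beta_k(|w|)$ is convex, of class $C^2$ and of quadratic growth. Since $\beta_k'(t)\le t\beta_k''(t)$,
\begin{equation}\label{barrier}
0\le\Delta\Phi_k(w)\lesssim(1+\Phi_k(w))^{9/8}\,\one_{\{|w|>1/2\}},
\end{equation}
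uniformly in $k$.

The closed unit ball of $H^\infty$ is convex, and compact for locally uniform convergence. The map $\sigma\mapsto T_G\sigma$ is continuous from this ball to $H^2$, by dominated convergence in
\[
\|T_G\sigma-T_G\tilde\sigma\|_2^2\eqsim\int_\DD|\sigma-\tilde\sigma|^2|G^{(n)}|^2(1-|w|)^{2n-1}\,dA .
\]
Its range is bounded in $BMOA$ by \eqref{local}, so it is also continuous into $H^s$. Consequently
\[
\sigma\longmapsto\big(1+\cH[\Phi_k(T_G\sigma)]\big)^{-1/8}
\]
maps the ball continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $\sigma_k$. Put $X_k=T_G\sigma_k$ and $U_k=\cH[\Phi_k(X_k)]$. Jensen's inequality gives
\begin{equation}\label{Jensen}
\Phi_k(X_k)\le\Rl U_k\qquad\text{in }\DD .
\end{equation}
Let $\Gamma_k$ be a primitive of $X_k'/\sigma_k$. Lemma \ref{smallpower} with $\phi=1$ shows that $\|\Gamma_k\|_*\lesssim1$. Since $|\sigma_k|^2\le(1+\Rl U_k)^{-1/4}$, it follows from \eqref{barrier} and \eqref{Jensen} that
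\[
\Delta(\Phi_k\circ X_k)\lesssim(1+\Rl U_k)^{7/8}\,|\Gamma_k'|^2\,\one_{\{|X_k|>1/2\}} .
\]

Fix $z$ with $|X_k(z)|<\frac14$. The right hand side above is $\lesssim|h\Gamma_k'|^2$, where
\[
h=(X_k-X_k(z))^{8N}\big(1+U_k-i\Img U_k(z)\big)^{7/16}\in H^2 .
\]
The least harmonic majorant of $\Phi_k\circ X_k$ is $\Rl U_k$, and $\Phi_k(X_k(z))=0$. We use Green's formula and \eqref{localCarleson}, and then H\"older's inequality with exponents $16$ and $16/15$ together with \eqref{Kol}. This gives
\[
\Rl U_k(z)\lesssim\int_\DD|h\Gamma_k'|^2\cG_z\,dA\lesssim\|h\|_{2,z}^2\lesssim\osc_s(X_k,z)^{16N}\big(1+\Rl U_k(z)\big)^{7/8}.
\]
Since $\osc_s(X_k,z)\lesssim1$, we conclude first that $\Rl U_k(z)\lesssim1$, and then that
\begin{equation}\label{ReU}
\Rl U_k(z)\lesssim\osc_s(X_k,z)^{16N}\qquad\text{if }|X_k(z)|<\tfrac14 .
\end{equation}

In particular the real numbers $U_k(0)$ are bounded. So along a subsequence $U_k\to U$ locally uniformly, $\sigma_k\to\sigma=(1+U)^{-1/8}$, and $X_k\to X=T_G\sigma$ in $H^s$. If $|X(w)|>1$ at some $w\in\DD$, then $\Phi_k(X_k(w))\ge\beta(1-\frac1k)\to\infty$, contrary to \eqref{Jensen}. Thus $\|X\|_\infty\le1$. Moreover \eqref{ReU} holds for $U$ and $X$.

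The function $(1+w)^{-1/8}$ is bounded by $1$ and is $1$-Lipschitz in the right half-plane. Hence $|1-\sigma(0)|\le U(0)$ and $|\sigma-\sigma(z)|^8\lesssim|U-U(z)|^{1/2}$. By \eqref{Kol} the latter inequality gives $\osc_8(\sigma,z)\lesssim(\Rl U(z))^{1/16}$. The assertions now follow from \eqref{ReU}.
\end{proof}

The next lemma allows us to introduce independent signs without creating zeros.

\begin{lem}\label{signs}
There is an absolute constant $\eta\in(0,1]$ with the following property. Let $(c_j)_{j\in\ZZ}$ be positive numbers with $c_j\le e^{|j-l|/8}c_l$ for all $j,l$, let $\varepsilon_j=\pm1$, and put
\[
\psi(w)=\sum_{j\in\ZZ}\varepsilon_j\,i^jc_j\,e^{-(w-j)^2}.
\]
Then $|\psi(w)|\eqsim c_l$ whenever $|\Rl w-l|\le\frac12$ and $|\Img w|\le\eta$.
\end{lem}

\begin{proof}
Clearly $|\psi|+|\psi'|\lesssim c_l$ on the rectangle $|\Rl w-l|\le\frac12$, $|\Img w|\le1$. So it is enough to prove the lower bound for real $w=x$. Only the terms with $j=l+2k$ contribute to $\Rl(i^{-l}\psi(x))$, and $(x-l-2k)^2-(x-l)^2\ge2|k|$. Therefore
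\[
|\psi(x)|\ge c_l\,e^{-(x-l)^2}\Big(1-\sum_{k\ne0}e^{-7|k|/4}\Big)\ge\tfrac12e^{-1/4}c_l .\qedhere
\]
\end{proof}

\begin{lem}\label{level}
There is an absolute constant $q\ge e$ with the following property. Let $u_1,u_2\in L^1(\TT)$ be nonnegative and nonzero, and let $y=\max((Mu_1)^2,Mu_2)$. Then $\|\log y\|_{BMO}\lesssim1$, and there is $L\in BMOA$ such that
\[
|\Img L|\le\eta\ \text{ in }\DD,\qquad|\Rl L-\log_qy|\le1\ \text{ on }\TT,\qquad P[u_2]\lesssim q^{\Rl L}\ \text{ in }\DD .
\]
\end{lem}

\begin{proof}
By the Coifman--Rochberg theorem \cite{CR}, the $BMO$ norm of the logarithm of a maximal function is at most an absolute constant. Hence the same is true of $\log y$. By Fefferman's theorem \cite[Chapter VI]{Gar},
\[
\log y=\alpha_0+\alpha_1+\tilde\alpha_2 ,
\]
where $\alpha_0$ is a real constant, the tilde denotes conjugation, and $\alpha_1,\alpha_2$ are real functions bounded by an absolute constant $C_0\ge1$. Take $\log q=C_0/\eta$ and $L=(\alpha_0-i\cH[\alpha_2])/\log q$. The first two properties are then clear. By Harnack's inequality, for $z\in\DD$ and $\zeta\in\TT$,
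\[
P[u_2](z)\lesssim\Big(\frac{|\zeta-z|}{1-|z|^2}\Big)^2P[u_2](|z|\zeta)\lesssim\Big(\frac{|\zeta-z|}{1-|z|^2}\Big)^2y(\zeta).
\]
Take logarithms and integrate against $P_z$. Since $\int\log|\zeta-z|\,P_z(\zeta)\,dm=\log(1-|z|^2)$, we get
\[
P[u_2](z)\lesssim\exp P[\log y](z)\lesssim q^{\Rl L(z)} .\qedhere
\]
\end{proof}

Our last lemma is needed for the counterexample. Let $\cE_\nu$ be the operator of averaging over the dyadic arcs of generation $\nu$, which have measure $2^{-\nu}$.

\begin{lem}\label{quiet}
Let $A,\delta>0$. For every sufficiently large $\nu$ there is $R\in(0,1)$ such that
\[
\|g\|_\infty\le1,\quad\int_\TT\log^+|g^{(n)}(R\zeta)|\,dm\le A\qquad\Longrightarrow\qquad\|\cE_\nu g-\cE_{\nu-1}g\|_2\le\delta
\]
for all $g\in H^\infty$.
\end{lem}

\begin{proof}
Suppose the hypotheses hold for some $R$. By subharmonicity the integral bound holds at every radius $t\le R$. Hence $|g^{(n)}(t\zeta)|\le(1-t)^{-1/2}$ outside a set of measure at most $2A/\log\frac1{1-t}$. Combined with $|g^{(n)}(t\zeta)|\le n!(1-t)^{-n}$, this gives
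\[
(1-t)^n\|g^{(n)}(t\,\cdot)\|_2\le\omega(t),\qquad t\le R,
\]
where $\omega$ is bounded, depends only on $A$ and $n$, and tends to $0$ as $t\to1$. If $n\ge2$, Taylor's formula yields
\[
\|g'(R\,\cdot)\|_2\lesssim1+\int_0^R\omega(t)(1-t)^{-2}\,dt .
\]
In all cases, therefore, $(1-R)\|g'(R\,\cdot)\|_2\le\omega_1(R)$, where $\omega_1$ depends only on $A$ and $n$ and tends to $0$ as $R\to1$.

Now take $R=1-\gamma2^{-\nu}$ with $0<\gamma<1$, and put $g_R(\zeta)=g(R\zeta)$. For a dyadic arc $J$ of generation $\nu$ or $\nu-1$, the mean of $g-g_R$ over $J$ has modulus at most
\[
m(J)^{-1}\big\|\one_J-P[\one_J](R\,\cdot)\big\|_1\lesssim\sqrt\gamma .
\]
By Poincar\'e's inequality, $\|g_R-\cE_{\nu-1}g_R\|_2\lesssim2^{-\nu}\|g'(R\,\cdot)\|_2$. Thus
\[
\|\cE_\nu g-\cE_{\nu-1}g\|_2\lesssim\sqrt\gamma+\omega_1(R)/\gamma .
\]
Choose first $\gamma$ small and then $\nu$ large.
\end{proof}

\section{Proofs of the Main Theorems}\label{Proofs}

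\subsection{Functions without a factorization}

Theorem \ref{generic} and the second part of Theorem \ref{main} both come from the following proposition.

\begin{prop}\label{counter}
Let $\varphi$ be as in Theorem \ref{main}\,{\rm(ii)}, and let $f_0$ be a polynomial with $f_0^{(n)}(0)\ne0$. There is $f\in H^p$ with $(f-f_0)^*\le\varphi$ for which \eqref{strong} fails.
\end{prop}

\begin{proof}
Replacing $\varphi(t)$ by $(1-t/2)\varphi(t)$, we may assume that $\varphi$ is strictly decreasing. Put $\varphi_k=\varphi(2^{-k})$ for $k\ge0$, and $b_k=\varphi_k-\varphi_{k-1}>0$ for $k\ge1$. The hypothesis says that $(2^{-k/p}\varphi_k)\notin\ell^r$. Since $\varphi_k=\varphi_0+b_1+\dots+b_k$, and convolution with a decaying geometric sequence preserves $\ell^r$,
\begin{equation}\label{diverge}
\sum_{k\ge1}(2^{-k/p}b_k)^r=\infty .
\end{equation}

\emph{The construction.} We define sets $\TT=E_0\supset E_1\supset\cdots$ and polynomials $f_1,f_2,\dots$, where $E_k$ is a union of dyadic arcs of generation $\nu_k$ and $m(E_k)=2^{-k}$. Start with $\nu_1=1$ and a dyadic half circle $E_1$.

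Suppose that $\nu_k$, $E_k$ and all objects with smaller index have been chosen. Let $E_k'$ be obtained by shrinking each arc of generation $\nu_k$ in $E_k$ about its centre to a closed arc of $3/4$ of its length. Approximating an outer function with smooth modulus, we find a polynomial $Q_k$ such that
\[
|Q_k|\le b_k\ \text{ on }\TT,\qquad|Q_k|\ge b_k/2\ \text{ on }E_k',\qquad|Q_k|\le2^{-k}\varphi_0\ \text{ on }\TT\setminus E_k .
\]
For an integer $d_k>n$ put
\[
f_k=z^{d_k}Q_k,\qquad\rho_k=1-\frac1{d_k},\qquad K_k(\zeta,\xi)=\frac{n!\,d_k^{-n}\,\bar\xi^{\,n}}{(1-\rho_k\zeta\bar\xi)^{n+1}} .
\]
For $g\in H^\infty$ we have $d_k^{-n}g^{(n)}(\rho_k\zeta)=\int K_k(\zeta,\xi)g(\xi)\,dm(\xi)$. The kernel $K_k$ has mean zero in $\xi$, and its $L^1$ norm in either variable is $\lesssim1$. We take $d_k$ so large that the following hold.
\begin{enumerate}
\item[(a)] $|(f_0+\dots+f_k)^{(n)}(\rho_k\zeta)|\ge b_kd_k^n/6$ for $\zeta\in E_k'$.
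\item[(b)] $|f_k^{(n)}(z)|\le2^{-k}\min(1,b_j/12)$ for $|z|\le\max(\rho_j,R_j)$ and $1\le j<k$.
\item[(c)] $\int_{\TT\setminus J}|K_k(\zeta,\xi)|\,dm(\xi)\le2^{-k}$ whenever $J$ is an arc of generation $\nu_k$ and $\zeta\in E_k'\cap J$.
\end{enumerate}
Condition (a) can be met because $d_k^{-n}|(f_0+\dots+f_k)^{(n)}(\rho_k\zeta)|\to e^{-1}|Q_k(\zeta)|$ uniformly as $d_k\to\infty$. Next we choose $\nu_{k+1}>\nu_k$ large and $R_k<1$ so that:
\begin{enumerate}
\item[(d)] $\|K_k(\zeta,\cdot)-\cE_{\nu_{k+1}-1}K_k(\zeta,\cdot)\|_1\le2^{-k}$ for all $\zeta\in\TT$.
\item[(e)] The implication in Lemma \ref{quiet} holds with $\nu=\nu_{k+1}$, $R=R_k$, $\delta=4^{-k}$ and
\[
A=A_k:=k+\log\big(1+\|(f_0+\dots+f_k)^{(n)}\|_\infty\big).
\]
\end{enumerate}
Finally, $E_{k+1}$ is the union of the first halves of the arcs of generation $\nu_{k+1}-1$ contained in $E_k$.

On $E_k\setminus E_{k+1}$, $k\ge0$, we have $\sum_{j\ge1}|f_j|\le(\varphi_k-\varphi_0)+\varphi_0=\varphi_k$. So the rearrangement of $\sum_{j\ge1}|f_j|$ is at most $\varphi$. Hence $f=\sum_{k\ge0}f_k$ converges in $H^p$, and $(f-f_0)^*\le\varphi$. By (a) and (b),
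\begin{equation}\label{lower}
|f^{(n)}(\rho_k\zeta)|\ge b_kd_k^n/12,\qquad\zeta\in E_k' .
\end{equation}

\emph{An energy estimate.} Suppose that $f^{(n)}=Fg^{(n)}$ with $F\in H^p$ and $\|g\|_\infty\le1$. Since $f^{(n)}(0)=f_0^{(n)}(0)\neq0$, we have $F(0)\ne0$. By Jensen's inequality, for every $R<1$,
\[
\int_\TT\log^+\frac1{|F(R\zeta)|}\,dm\le\frac1p\|F\|_p^p-\log|F(0)| .
\]
Together with (b), this shows that $\int\log^+|g^{(n)}(R_k\zeta)|\,dm\le A_k$ for all large $k$. For these $k$, condition (e) gives
\begin{equation}\label{nojump}
\|\cE_{\nu_{k+1}}g-\cE_{\nu_{k+1}-1}g\|_2\le4^{-k}.
\end{equation}
Put
\[
u_k=\one_{E_k}\big(\cE_{\nu_{k+1}-1}g-\cE_{\nu_k}g\big),\qquad\Sigma_k=2^k\int_{E_k}|\cE_{\nu_k}g|^2\,dm\le1 .
\]
Orthogonality, the definition of $E_{k+1}$, and \eqref{nojump} give, for large $k$,
\[
\Sigma_k+2^k\|u_k\|_2^2=2^k\int_{E_k}|\cE_{\nu_{k+1}-1}g|^2\,dm=2^{k+1}\int_{E_{k+1}}|\cE_{\nu_{k+1}-1}g|^2\,dm\le\Sigma_{k+1}+2^{2-k}.
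\]
Therefore $\sum_k2^k\|u_k\|_2^2<\infty$.

Let $\gamma_k(\zeta)=d_k^{-n}|g^{(n)}(\rho_k\zeta)|$. Let $J\subset E_k$ be an arc of generation $\nu_k$, and let $g_J$ be the mean of $g$ over $J$. Then
\[
g-g_J=u_k+(g-\cE_{\nu_{k+1}-1}g)+w,
\]
where $|w|\le2$ and $w=0$ on $J$. By (c) and (d),
\[
\gamma_k(\zeta)\le\Big|\int_\TT K_k(\zeta,\xi)u_k(\xi)\,dm(\xi)\Big|+3\cdot2^{-k},\qquad\zeta\in E_k'\cap J .
\]
The kernels $K_k$ define uniformly bounded operators on $L^2$, so
\begin{equation}\label{energy}
\sum_k2^k\int_{E_k'}\gamma_k^2\,dm<\infty .
\end{equation}

\emph{The contradiction.} The sets $D_k=E_k'\setminus E_{k+1}$ are disjoint, and $m(D_k)\ge2^{-k-2}$. The radial maximal function $F^+$ of $F$ is in $L^p$. By \eqref{lower} we have $b_k\le12F^+\gamma_k$ on $D_k$. Since $r/p+r/2=1$, H\"older's inequality gives
\[
(2^{-k/p}b_k)^r\lesssim2^{kr/2}\int_{D_k}(F^+\gamma_k)^r\,dm\le\Big(\int_{D_k}(F^+)^p\,dm\Big)^{r/p}\Big(2^k\int_{E_k'}\gamma_k^2\,dm\Big)^{r/2}.
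\]
By H\"older's inequality for series and \eqref{energy}, the right hand side is summable in $k$. This contradicts \eqref{diverge}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}\,(ii)}
Apply Proposition \ref{counter} to $\varphi/2$ and $f_0=\varphi(1)z^n/2$.\qed

\subsection*{Proof of Theorem \ref{generic}}
For $j\ge1$ consider the set of $f\in H^p$ which satisfy \eqref{strong} with $\|F\|_p\le j$ and $\|g\|_\infty\le1$. It is closed by Montel's theorem. The polynomials with $f_0^{(n)}(0)\neq0$ are dense in $H^p$. So Proposition \ref{counter}, applied to small multiples of the function \eqref{example}, shows that its complement is dense. The union of these closed nowhere dense sets contains every $f$ satisfying \eqref{strong}.\qed

\subsection{Existence of factorizations}

\subsection*{Proof of Theorem \ref{main}\,(i)}
We may assume that $\|f\|_{p,r}=1$. Fix an integer $N>\max(p,1)$, and put
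\[
s=256N,\qquad\kappa=\frac1{16s}.
\]
Let $q$ be the constant in Lemma \ref{level}. The factor will have the form $F=V/(\psi(L)h)$. Here $V$ is an outer majorant of $f$, the function $L$ records the level of $f$, the function $\psi$ comes from Lemma \ref{signs}, and $h$ is built from Lemma \ref{correction}.

\medskip
\emph{Step 1. Levels and a weight.} For real $x$ define
\[
a(x)=\sup_{t>0}\,e^{-\kappa|x-t|}\,q^{-t/p}f^*(q^{-t}),\qquad c(x)=a(x)^{r/2},
\]
and write $c_j=c(j)$. Since $r<2$, both $\log a$ and $\log c$ are $\kappa$-Lipschitz. Since $f^*$ is monotone,
\begin{equation}\label{l2}
\sum_{j\in\ZZ}c_j^2=\sum_{j\in\ZZ}a(j)^r\lesssim\sum_{j\ge1}\big(q^{-j/p}f^*(q^{-j})\big)^r\lesssim1 .
\end{equation}
For $t\ge1$ put
\[
v(t)=t^{1/p}a(\log_qt),\qquad\theta(t)=t\,c(\log_qt)^2 .
\]
These functions are continuous and increase to infinity, and $\log v(t)$ is a Lipschitz function of $\log t$. We have $v(t)\ge f^*(1/t)$ for $t>1$. As $2p/r=p+2$,
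\begin{equation}\label{vtheta}
v(t)^p=\theta(t)\,c(\log_qt)^p .
\end{equation}
For a function $y\ge1$ on $\TT$ write $\|y\|_{1,\infty}=\sup_tt\,m\{y\ge t\}$. By \eqref{l2},
\begin{equation}\label{weak}
\|\theta(y)\|_1\le\sum_{l\ge0}\theta(q^{l+1})\,m\{y\ge q^l\}\lesssim\|y\|_{1,\infty}.
\end{equation}

Let $y_0(\zeta)$ be the least $t\ge1$ with $v(t)\ge|f(\zeta)|$. Then $m\{y_0>t\}\le1/t$. As $M$ is bounded on weak $L^2$, the function $y_1=(M\sqrt{y_0})^2\ge y_0$ satisfies $\|y_1\|_{1,\infty}\lesssim1$. For $\delta>0$ define
\[
\mu_0=0,\qquad\mu_{k+1}=\theta\big(\max(y_1,\delta M\mu_k)\big).
\]
This sequence increases. By \eqref{weak} and the weak type of $M$, we have $\|\mu_{k+1}\|_1\le C(1+\delta\|\mu_k\|_1)$ with $C=C(p)$. Take $\delta=1/(2C)$. The limit $\mu$ then satisfies
\[
\mu=\theta(y),\qquad\text{where }y=\max(y_1,\delta M\mu),\qquad\|\mu\|_1+\|y\|_{1,\infty}\lesssim1 .
\]
Apply Lemma \ref{level} with $u_1=\sqrt{y_0}$ and $u_2=\delta\mu$. Since $0\le\int\log y\,dm\lesssim1$, we may subtract a bounded real constant from $L$. We obtain $L\in BMOA$ such that, with $\ell=\Rl L$,
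\begin{equation}\label{L}
\ell(0)=0,\qquad|\Img L|\le\eta,\qquad q^\ell\eqsim y\ \text{ on }\TT,\qquad P[\mu]\lesssim q^\ell\ \text{ in }\DD .
\end{equation}

\medskip
\emph{Step 2. A random symbol.} Let $V$ be the outer function with $|V|=v(y)$ on $\TT$. Then $b=f/V$ is bounded by $1$. Also $\|\log V\|_*\lesssim1$, because $\log v(y)$ is a Lipschitz function of $\log y$. By Leibniz's rule, $f^{(n)}/V=(bV)^{(n)}/V$ is a linear combination of products of derivatives of $b$ and $\log V$ of total order $n$, some of them multiplied by $b$. So \eqref{product} shows that
\[
G_0=\III^n\big(f^{(n)}/V\big)\quad\text{satisfies}\quad\|G_0\|_*\lesssim1 .
\]

Put $\chi_j=e^{-(L-j)^2}$ and $g_j=T_{G_0}\chi_j$ for $j\in\ZZ$. Since $|\Img L|\le1$, the function $e^{\pm\ell}$ is at most twice the positive harmonic function $\Rl e^{\pm L}$. Hence $P[e^{|\ell-\ell(z)|}](z)\le4$. Moreover
\[
|\chi_j|^8\lesssim e^{-|\ell-j|}\le e^{-|\ell(z)-j|}\,e^{|\ell-\ell(z)|},
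\]
and so $\|\chi_j\|_{8,z}\lesssim e^{-|\ell(z)-j|/8}$. By \eqref{local} and \eqref{JN}, for $\|\phi\|_\infty\le1$,
\begin{equation}\label{gj}
\osc_s\big(T_{G_0}(\chi_j\phi),z\big)\lesssim e^{-2\kappa|\ell(z)-j|}.
\end{equation}
Given signs $\varepsilon_j$, let $\psi$ be as in Lemma \ref{signs}. Then $|\psi(L)|\eqsim c(\ell)\lesssim1$ in $\DD$. Define
\[
G=T_{G_0}\psi(L)=\sum_{j\in\ZZ}\varepsilon_j\,i^jc_j\,g_j .
\]
The series converges absolutely in $H^s$, by \eqref{gj} at $z=0$. For every choice of signs we have $\|G\|_*\lesssim1$. Summing \eqref{gj}, we also get
\begin{equation}\label{oscG}
\osc_s(T_G\phi,z)\lesssim\sum_jc_je^{-2\kappa|l-j|}\lesssim c_l\qquad\text{if }\|\phi\|_\infty\le1\text{ and }\ell(z)=l\in\ZZ .
\end{equation}

\medskip
\emph{Step 3. Estimates with respect to the weight.} Let $B_t$ be planar Brownian motion started at $0$, with law $\PP$, and let $\tau$ be its exit time from $\DD$. Recall that for $u\in L^1(\TT)$ the process $P[u](B_t)$, $t<\tau$, extends to a continuous uniformly integrable martingale with final value $u(B_\tau)$; see \cite{Dur}. For integers $l\ge0$ put
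\[
\tau_l=\min\big(\tau,\ \inf\{t<\tau:\ell(B_t)=l\}\big),\qquad z_l=B_{\tau_l},
\]
and let $\cF_l$ be the $\sigma$-algebra of events up to time $\tau_l$. Thus $z_0=0$. Almost surely $\ell(B_t)$ is bounded in $t$, so $z_l=B_\tau$ for all large $l$.

Write $\Delta_lu=u(z_{l+1})-u(z_l)$. On the event $\{\tau_l<\tau\}$ we have $\ell(z_l)=l$. On the same event, for $u\in H^t$ with $t\ge1$, the strong Markov property and Jensen's inequality give
\begin{equation}\label{Markov}
\EE\big[|\Delta_lu|^t\mid\cF_l\big]\le\osc_t(u,z_l)^t .
\end{equation}

Define the finite measure $d\QQ=\mu(B_\tau)\,d\PP$. Under $\QQ$ the exit point $B_\tau$ has distribution $\mu\,dm$. We claim the following. Suppose that $\xi$ is $\cF_{l+1}$-measurable and vanishes on $\{\tau_l=\tau\}$, and that $\gamma$ is a constant. Then
\begin{equation}\label{transfer}
\EE\big[|\xi|^t\mid\cF_l\big]\le\gamma^t\qquad\Longrightarrow\qquad\|\xi\|_{L^t(\QQ)}\lesssim\gamma .
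\end{equation}
To see this, let $\Omega=\{\tau_l<\tau\}$. By \eqref{L} and Jensen's inequality, $q^{\ell/2}\lesssim P[\sqrt y]$ in $\DD$. Since $\sqrt y$ is in weak $L^2$,
\[
q^{l/2}\,\PP(\Omega)\lesssim\EE\big[\one_\Omega\sqrt{y(B_\tau)}\big]\lesssim\PP(\Omega)^{1/2}.
\]
Thus $\PP(\Omega)\lesssim q^{-l}$. On the other hand, by the last property in \eqref{L},
\[
\EE\big[\mu(B_\tau)\mid\cF_{l+1}\big]=\lim_{t\uparrow\tau_{l+1}}P[\mu](B_t)\lesssim q^{l}.
\]
Hence $\int|\xi|^t\,d\QQ\lesssim q^l\,\EE|\xi|^t\le q^l\,\PP(\Omega)\,\gamma^t\lesssim\gamma^t$, which proves \eqref{transfer}.

\medskip
\emph{Step 4. Choice of the signs.} Let $G^\sharp=\sup_l|G(z_l)|$. The functions $g_j$, the points $z_l$ and the measure $\QQ$ do not depend on the signs. By \eqref{gj}, \eqref{Markov} and \eqref{transfer},
\[
\|\Delta_kg_{k+d}\|_{L^s(\QQ)}\lesssim e^{-2\kappa|d|},\qquad k\ge0,\ d\in\ZZ .
\]
Since $G(0)=0$, we have $G^\sharp\le\sum_{d\in\ZZ}Y_d$, where
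\[
Y_d=\sup_l\Big|\sum_{0\le k<l}\varepsilon_{k+d}\,i^{k+d}c_{k+d}\,\Delta_kg_{k+d}\Big| .
\]
Let the signs be independent and symmetric, and let $\EE_\varepsilon$ denote the average over them. For a fixed Brownian path, the inequalities of Doob and Khintchine give
\[
\EE_\varepsilon Y_d^s\lesssim\Big(\sum_kc_{k+d}^2\,|\Delta_kg_{k+d}|^2\Big)^{s/2}.
\]
Integrating and using Minkowski's inequality in $L^{s/2}(\QQ)$ and \eqref{l2}, we find
\[
\Big(\EE_\varepsilon\int Y_d^s\,d\QQ\Big)^{1/s}\lesssim e^{-2\kappa|d|}.
\]
This is summable in $d$. We can therefore fix the signs, for the rest of the proof, so that
\begin{equation}\label{Gsharp}
\|G^\sharp\|_{L^s(\QQ)}\lesssim1 .
\end{equation}

\medskip
\emph{Step 5. The correction is rarely needed.} Let $\lambda\ge\lambda_0$, where $\lambda_0=\lambda_0(p,n)\ge\max(4,\|G\|_*)$ is large. Apply Lemma \ref{correction} to $G/\lambda$. We get $\sigma=\sigma_\lambda$, and $X=T_G\sigma$ satisfies $\|X\|_\infty\le\lambda$. By \eqref{oscG}, $|1-\sigma(0)|\lesssim\lambda^{-N}$. We take $\lambda_0$ so large that $|1-\sigma(0)|\le\frac14$. Our aim is to prove that
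\begin{equation}\label{rare}
\int_{\{\Rl\sigma_\lambda<1/2\}}\mu\,dm\lesssim\lambda^{-2N}.
\end{equation}

Suppose that $\ell(z)=l$ and $|X(z)|<\lambda/4$. Lemma \ref{correction} and \eqref{oscG} give
\[
\osc_8(\sigma,z)\lesssim(c_l/\lambda)^N\lesssim c_l^2\,\lambda^{-N},
\]
because $N\ge2$ and $c_l\lesssim1$. Since $G$ vanishes to order $n$ at the origin, $X-\sigma(z)G=T_G(\sigma-\sigma(z))$. So by \eqref{local} we also have
\[
\osc_2\big(X-\sigma(z)G,z\big)\lesssim c_l^2\,\lambda^{-N}.
\]
Put
\[
\Omega_l=\{|X(z_l)|<\lambda/4\},\qquad\xi_l=\Delta_lX-\sigma(z_l)\Delta_lG,\qquad S=\sum_{l\ge0}\one_{\Omega_l}\big(|\Delta_l\sigma|+|\xi_l|\big).
\]
The event $\Omega_l$ belongs to $\cF_l$. We apply \eqref{Markov} to $\sigma$ and, conditionally on $\cF_l$, to $X-\sigma(z_l)G$. Then \eqref{transfer} and \eqref{l2} yield
\[
\|S\|_{L^2(\QQ)}\lesssim\lambda^{-N}\sum_lc_l^2\lesssim\lambda^{-N}.
\]
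By this and \eqref{Gsharp}, outside a set of $\QQ$-measure $\lesssim\lambda^{-2N}$ we have
\begin{equation}\label{good}
S\le\tfrac14,\qquad G^\sharp\le\lambda/10 .
\end{equation}

A path satisfying \eqref{good} lies in every $\Omega_l$. Indeed, it lies in $\Omega_0$, since $X(0)=0$. Suppose it lies in $\Omega_0,\dots,\Omega_l$. Summation by parts gives
\[
X(z_{l+1})=\sigma(z_{l+1})G(z_{l+1})-\sum_{k=0}^lG(z_{k+1})\,\Delta_k\sigma+\sum_{k=0}^l\xi_k .
\]
Hence $|X(z_{l+1})|\le G^\sharp(1+S)+S\le\frac\lambda8+\frac14<\frac\lambda4$, and the path lies in $\Omega_{l+1}$.

It follows that on such a path $|\sigma(B_\tau)-\sigma(0)|\le S\le\frac14$, and so $\Rl\sigma(B_\tau)\ge\frac12$. This proves \eqref{rare}.

\medskip
\emph{Step 6. The factors.} Define
\[
h=\sum_{k\ge0}4^{-k}\sigma_{2^k\lambda_0},\qquad g=T_Gh,\qquad F=\frac V{\psi(L)\,h}.
\]
Then $\|g\|_\infty\le\sum_k4^{-k}2^k\lambda_0=2\lambda_0$, and
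\[
g^{(n)}=h\,G^{(n)}=h\,\psi(L)\,f^{(n)}/V=f^{(n)}/F .
\]
Every term of the series for $h$ has positive real part. Thus $h$ is outer, and $|h|\ge4^{-k}/2$ at the points of $\TT$ where $\Rl\sigma_{2^k\lambda_0}\ge\frac12$. Since $N>p$, \eqref{rare} gives
\[
\int_\TT|h|^{-p}\mu\,dm\lesssim\|\mu\|_1+\sum_{k\ge0}4^{kp}\,4^{-kN}\lesssim1 .
\]
The function $\psi(L)$ is outer as well. Indeed, the harmonic function $\log|\psi(L)|$ is dominated in modulus by a constant plus $\kappa|\ell|$, so it is the Poisson integral of an $L^2$ function. Hence $F$ is outer. On $\TT$ we have $|\psi(L)|\eqsim c(\log_qy)$, so by \eqref{vtheta}
\[
|F|^p\eqsim v(y)^p\,c(\log_qy)^{-p}\,|h|^{-p}=\mu\,|h|^{-p}.
\]
Therefore $F\in H^p$ and $\|F\|_p\lesssim1$.\qed

\subsection*{Proof of Theorem \ref{two}}
By \eqref{Cohn} we may write $f^{(n)}=FG^{(n)}$ with $F\in H^p$ and $G\in\mathcal Y$, where $\mathcal Y$ is the Banach space of $BMOA$ functions vanishing to order $n$ at the origin. Let $\mathcal X$ be the real Banach space of analytic functions $u$ with bounded real part and $\Img u(0)=0$, normed by $\|\Rl u\|_\infty$. It embeds continuously in $BMOA$.

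The function $e^{-u}(e^u)^{(n)}$ equals $u^{(n)}$ plus a linear combination of products of at least two derivatives of $u$, of total order $n$. By \eqref{product},
\[
\Lambda(u_1,u_2)=\III^n\big(e^{-u_1}(e^{u_1})^{(n)}+i\,e^{-u_2}(e^{u_2})^{(n)}\big)
\]
is a continuous polynomial map from $\mathcal X\times\mathcal X$ to $\mathcal Y$, and $\Lambda(0,0)=0$. Its derivative at the origin is
\[
(u_1,u_2)\longmapsto\III^n\big((u_1+iu_2)^{(n)}\big).
\]
This is surjective, because by Fefferman's theorem every $BMOA$ function is of the form $u_1+iu_2$ with $u_1,u_2\in\mathcal X$, up to a constant.

Graves' theorem \cite{Gra} states that a $C^1$ map between Banach spaces whose derivative at a point is surjective covers a neighbourhood of the image of that point. Hence $\delta G=\Lambda(u_1,u_2)$ for some $\delta>0$ and $u_1,u_2\in\mathcal X$. The functions $e^{\pm u_j}$ are bounded, so we can take
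\[
g_1=e^{u_1},\qquad g_2=e^{u_2},\qquad F_1=\delta^{-1}Fe^{-u_1},\qquad F_2=i\delta^{-1}Fe^{-u_2}.
\]
This completes the proof.\qed

\end{document}
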